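\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}

\title[Sparse horocycle orbits and the Schwarzian derivative]{On sparse horocycle orbits and the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Streck's theorem that, for any lattice $\Gamma\subset PSL_2(\R)$ and small $\gamma\geq 0$, every non-periodic horocycle orbit equidistributes effectively along the times $n^{1+\gamma}$. The proof needs no case distinction and no approximation by closed horocycles. It compares the sum with the corresponding integral, uniformly in the initial point, using the pigeonhole principle and the fact that $t^{1+\gamma}$ has non-zero Schwarzian derivative for $\gamma>0$. It gives equidistribution for all $\gamma<\frac1{12}$, whatever the lattice.
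\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a lattice in $G:=PSL_2(\R)$ and let $\mu_X$ be the invariant probability measure on $X:=\Gamma\backslash G$. Put
\[
h(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a(y):=\begin{pmatrix}y^{\frac12}&0\\0&y^{-\frac12}\end{pmatrix},
\]
so that $a(y)h(x)=h(xy)a(y)$. Right multiplication by $h(t)$ is the \textit{horocycle flow} on $X$, and right multiplication by $a(e^t)$ is the \textit{geodesic flow}. We call $p\in X$ \textit{periodic} if $ph(t)=p$ for some $t\neq0$. A sequence in $X$ \textit{equidistributes} if the averages of each $f\in C_c(X)$ along it tend to $\int f\,d\mu_X$.

For non-periodic $p$, the sequence $ph(n)$ equidistributes by a theorem of Dani and Smillie \cite{dani-smillie}. A conjecture going back to Shah \cite{shah} predicts the same for $ph(n^{1+\gamma})$ with any $\gamma\geq0$. For co-compact $\Gamma$, Venkatesh \cite{venkatesh} confirmed this when $\gamma$ is small in terms of the spectral gap. The range was enlarged to $\gamma<\frac1{26}$ by Tanis and Vishe \cite{tanis-vishe} and to $\gamma<\frac1{13}$ by Flaminio, Forni and Tanis \cite{fft}. When $X$ has cusps, Zheng \cite{zheng} treated small $\gamma$ under a Diophantine condition on $p$, and Streck \cite{streck} removed that condition.

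All these proofs replace $n^{1+\gamma}$ locally by arithmetic progressions. A progression can resonate with a nearby closed horocycle, and excluding this takes up most of \cite{streck}: several regimes of cusp excursions are separated, the orbit is approximated by closed horocycles, and rational approximations to the resulting rotation numbers are analysed. Here we prove Streck's theorem without any of these steps.

We use the notation of \cite{streck}. Let $d_G$ be the usual left-invariant metric on $G\cong T_1\mathbb H$, for which the geodesic flow has unit speed, and let $d_X$ be the induced metric on $X$. With a base point $p_0$ fixed, put $\dist(p):=d_X(p,p_0)$ and
\[
r(p,T):=T\exp\bigl(-\dist(pa(T))\bigr)\leq T.
\]
Constants in $\ll$, $\gg$ and $O(\cdot)$ depend only on $\Gamma$ and $\gamma$, and $A\sim B$ means $A\ll B\ll A$. For $f\in C^4(X)$, let
\[
\Vert f\Vert:=\Vert f\Vert_{W^4}+\Vert f\Vert_{\infty,1}+\Vert f\Vert_{\infty,0}
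\]
be the sum of the $L^2$-Sobolev norm of order four and the supremum norms of the first derivatives and of $f$. Finally, $\beta$ is any constant for which Theorem \ref{thm:known} below holds.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset PSL_2(\R)$ be a lattice, let $0\leq\gamma<\frac1{12}$ and put $\delta:=\frac{1-12\gamma}{20}$. For all $p\in X$, $T\geq2$ and $f\in C^4(X)$ with $\Vert f\Vert\leq1$,
\[
\left|\frac1T\sum_{n\leq T}f\left(ph(n^{1+\gamma})\right)-\int f\,d\mu_X\right|\ll r^{-\frac\beta2}+T^{-\delta}\log^2T,
\]
where $r=r(p,T^{1+\gamma})$. In particular, the left-hand side is $O(r^{-\frac\beta4})$ for $0\leq\gamma\leq\frac1{100}$. If $p$ is not periodic, then $r\to\infty$ as $T\to\infty$, so $ph(n^{1+\gamma})$ equidistributes for every $0\leq\gamma<\frac1{12}$.
\end{theorem}

This contains Theorem 1 of \cite{streck}, which asserts the bound $O(r^{-\frac\beta4})$ for $\gamma\leq\frac\beta{600}$. The only equidistribution result we quote concerns the flow itself and its time-one map.

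\begin{theorem}[\cite{burger}, \cite{strombergsson}, \cite{fft}, \cite{zheng}]\label{thm:known}
There is $\beta=\beta(\Gamma)\in(0,\frac16)$ such that for all $p\in X$, $T\geq1$ and $f\in C^4(X)$ with $\Vert f\Vert\leq1$,
\begin{align}
\left|\frac1T\int_0^Tf(ph(t))\,dt-\int f\,d\mu_X\right|&\ll r(p,T)^{-\frac\beta2},\label{eq:flow}\\
\left|\frac1T\sum_{n\leq T}f(ph(n))-\int f\,d\mu_X\right|&\ll r(p,T)^{-\frac\beta2}.\label{eq:map}
\end{align}
\end{theorem}

The bound \eqref{eq:flow} is due to Burger \cite{burger} for compact $X$ and to Str\"ombergsson \cite[Theorem 1]{strombergsson} otherwise. The bound \eqref{eq:map} comes from \cite[Theorem 1.2]{fft} and \cite[Theorem 1.2]{zheng}, respectively.\footnote{These sources use more derivatives of $f$, and \cite{zheng} takes a step larger than $2$. Mollifying the Lipschitz function $f$ and splitting $n$ into classes modulo $3$ gives \eqref{eq:map} with some $\beta>0$.} It is the case $s=1$ of Theorem 2 in \cite{streck}, the quoted result that defines $\beta$ there. Applying \eqref{eq:map} to $ph(x)$ and integrating over $0\leq x\leq1$ gives \eqref{eq:flow} with the same exponent, so the $\beta$ of \cite{streck} is admissible here. We need \eqref{eq:map} only because it is the case $\gamma=0$ of Theorem \ref{thm:main}. For $\gamma>0$ we use \eqref{eq:flow} alone.

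Our plan is to show that the sum of $f(ph(t^{1+\gamma}))$ over integers $t$ is close to its integral for \textit{every} $p$, periodic or not. We cut the orbit into long pieces. By the pigeonhole principle, each piece follows one of a few model segments, up to a M\"obius change of time. The sum over a piece can differ from the integral only if the model correlates with one of the characters $e(kt):=e^{2\pi ikt}$, $k\neq0$, transported from that piece. But characters transported from different pieces are almost orthogonal, because the Schwarzian derivative of $t^{1+\gamma}$ determines $t$ and is unaffected by M\"obius maps. So a model cannot correlate with many of them.

\subsection*{Acknowledgements}
Several ingredients are borrowed. The time change between nearby horocycles is the shearing exploited by Ratner \cite{ratner}. Sarnak and Ubis \cite{sarnak-ubis}, Streck \cite{streck}, and Kanigowski and Radziwi{\l}{\l} \cite{kr} use closed horocycles as models, and the identity \eqref{eq:shear} below can be found in \cite[Section 4]{kr}. The Fourier expansion of the counting measure follows Venkatesh \cite{venkatesh}. That the non-zero frequencies can be bounded independently of the spectral gap was shown, by other methods, in \cite{tanis-vishe} and \cite{fft}. Covering an orbit by a few models is familiar from work on M\"obius disjointness such as \cite{hwy}, and comparing the phases of different blocks after Cauchy--Schwarz is in the spirit of Bombieri and Iwaniec \cite{bi}. We are not aware of an earlier use of the Schwarzian derivative in this problem.

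\section{On the parameter $r$ and the size of balls in $X$}
We record two consequences of the standard description of $X$ as the union of a compact set and finitely many cusps; see for instance \cite[Sections 1 and 3]{zheng}. For each cusp, fix $\sigma_i\in G$ which sends it to $\infty$ and conjugates its stabiliser in $\Gamma$ to $h(\mathbb Z)$.

\begin{observation}\label{obs:r}
For $0<u\leq U$ we have $r(p,u)\geq(u/U)^2\,r(p,U)$. If $p$ is not periodic, then $r(p,U)\to\infty$ as $U\to\infty$.
\end{observation}
\begin{proof}
The first assertion holds because $d_X(pa(u),pa(U))\leq\log(U/u)$. The second is well known, and is clear for compact $X$. Otherwise, write $p=\Gamma g$. Then $r(p,U)\sim\min(c^2U^2+d^2)$, where $(c,d)$ runs over the bottom rows of the matrices in $\bigcup_i\sigma_i\Gamma g$. Each bounded set contains only finitely many of these rows, and a row with $c=0$ occurs only if $p$ is periodic.
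\end{proof}

\begin{lemma}\label{lem:cover}
Let $p\in X$, $R\geq1$ and $0<\eta\leq1$. There is a set $Q\subset X$ with $|Q|\ll R\eta^{-2}$ such that every point within distance $R$ of $p$ has the form $qh(x)b$ with $q\in Q$, $|x|\leq1$ and $d_G(b,1)\ll\eta$.
\end{lemma}
\begin{proof}
The $i$-th cusp lies within bounded distance of the ray $\Gamma\sigma_i^{-1}a(e^s)$, $s\geq0$, on which $\dist=s+O(1)$. On a ball of radius $R$, the function $\dist$ varies by at most $2R$. The ball is therefore covered by $O(R)$ sets $z\Omega$, where $z\in X$ and $\Omega\subset G$ is a fixed compact set.

Let $L$ be a compact neighbourhood of $1$ in the lower triangular subgroup. Then $Lh([-1,1])$ is a neighbourhood of $1$ in $G$, so $O(1)$ of its left translates cover $\Omega$. Being two-dimensional, $L$ has an $\eta$-dense subset of size $O(\eta^{-2})$. If $l\in L$ is $\eta$-close to the point $l_0$ of this subset and $|x|\leq1$, then $lh(x)=l_0h(x)b$, where $b=h(-x)l_0^{-1}lh(x)$ satisfies $d_G(b,1)\ll\eta$.
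\end{proof}

\section{Proof of Theorem \ref{thm:main}}
From now on, $\alpha:=1+\gamma$. For a function $\varphi$ on an interval $I$, set
\[
D(\varphi,I):=\sum_{n\in I\cap\mathbb Z}\varphi(n)-\int_I\varphi(t)\,dt.
\]
The following comparison uses nothing about $\Gamma$ beyond Lemma \ref{lem:cover}.

\begin{prop}\label{prop:compare}
Let $0<\gamma<\frac1{12}$ and $\delta=\frac{1-12\gamma}{20}$. Let $f\in C^1(X)$ and its first derivatives be bounded by $1$, let $p\in X$ be arbitrary, and put $\varphi(t):=f(ph(t^\alpha))$. Then for $T\geq2$,
\[
|D(\varphi,(0,T])|\ll T^{1-\delta}\log^2T.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:compare}]
For $\gamma=0$ the main estimate follows from \eqref{eq:map}, so let $\gamma>0$. Put $U:=T^\alpha$, $\theta:=1/\alpha$, $f_0:=f-\int f\,d\mu_X$ and $A(u):=\int_0^uf_0(ph(v))\,dv$. By \eqref{eq:flow} and Observation \ref{obs:r},
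\[
|A(u)|\ll u\,(U/u)^\beta\,r^{-\frac\beta2}
\]
for $1\leq u\leq U$. For $0<u<1$ this bound is trivial, as $r\leq U$. Since $\theta>\beta$, substituting $u=t^\alpha$ and integrating by parts gives
\[
\int_0^Tf_0(ph(t^\alpha))\,dt=\theta U^{\theta-1}A(U)+\theta(1-\theta)\int_0^Uu^{\theta-2}A(u)\,du\ll Tr^{-\frac\beta2}.
\]
Together with Proposition \ref{prop:compare}, this is the main estimate.

Now let $0\leq\gamma\leq\frac1{100}$. The bound $O(r^{-\frac\beta4})$ is trivial if $r\leq1$. If $r\geq1$, it follows from the main estimate, because $r^{\frac\beta4}\leq T^{\frac{1.01}{24}}\leq T^{0.043}$ while $\delta\geq0.044$. The last sentence of the theorem follows from Observation \ref{obs:r} and the density of $C_c^\infty(X)$ in $C_c(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By dyadic decomposition, it suffices to bound $D(\varphi,(T,2T])$ for large $T$. Set
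\[
\eta:=T^{-\delta},\qquad J:=\lceil T^{2\gamma}\eta^{-4}\rceil\sim T^{\frac{1-2\gamma}5},\qquad N:=T/J,\qquad K:=T^\gamma N,
\]
and cut $(T,2T]$ into the intervals $I_j:=(t_j,t_j+N]$, where $t_j:=T+jN$ and $0\leq j<J$. The piece of horocycle belonging to $I_j$ has length about $K$.

Since $h(u)=a(u)h(1)a(u^{-1})$, the points $ph(t_j^\alpha)a(K)$ lie within distance $O(\log T)$ of $p$. Lemma \ref{lem:cover} thus gives a set $Q$ of $M\ll\eta^{-2}\log T$ points such that
\[
ph(t_j^\alpha)a(K)=q_jh(x_j)b_j,\qquad q_j\in Q,\quad|x_j|\leq1,\quad d_G(b_j,1)\ll\eta.
\]
To each $q\in Q$ we attach the model
\[
F_q(w):=f\left(qh(w)a(K^{-1})\right)=f\left(qa(K^{-1})h(Kw)\right),
\]
which satisfies $|F_q|\leq1$ and $|F_q'|\ll K$. We write $m[u]$ for the image of $u$ under the M\"obius map given by $m\in G$.

\begin{claim}\label{claim:model}
For each $j$ there is $m_j\in G$ such that $w_j(t):=m_j[t^\alpha]$ satisfies
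\[
\varphi(t)=F_{q_j}(w_j(t))+O(\eta),\qquad|w_j(t)|\leq4,\qquad0<w_j'(t)\ll N^{-1}
\]
on $I_j$. Moreover, $w_j'$ has total variation $O(N^{-1})$ on $I_j$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:model}]
For $t\in I_j$ put $v:=(t^\alpha-t_j^\alpha)/K$, so that $0\leq v\leq\alpha2^\gamma<2$ and
\[
ph(t^\alpha)=q_jh(x_j)\,b_jh(v)\,a(K^{-1}).
\]
Let $(c,d)=(0,1)+O(\eta)$ be the bottom row of $b_j$. Multiplying out the matrices shows that
\begin{equation}\label{eq:shear}
b_jh(v)\,a(K^{-1})=h(b_j[v])\,a(K^{-1})\begin{pmatrix}(cv+d)^{-1}&0\\c/K&cv+d\end{pmatrix}.
\end{equation}
The last matrix is within $O(\eta)$ of the identity and $f$ is $O(1)$-Lipschitz. So the first two assertions hold for $w_j(t):=x_j+b_j[v]$, that is, for $m_j:=h(x_j)b_ja(K^{-1})h(-t_j^\alpha)$. The others follow from
\[
Nw_j'(t)=\alpha(t/T)^\gamma\cdot(cv+d)^{-2},
\]
in which both factors are positive, bounded and monotone.
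\end{proof}

Let $W_j:=w_j(I_j)\subset[-4,4]$ and let $\tau_j\colon W_j\to I_j$ be the inverse of $w_j$. The transported characters are the functions $E_{j,k}(w):=e(k\tau_j(w))$ on $W_j$, extended by zero to $\R$.

\begin{claim}\label{claim:orth}
For every integer $k\neq0$ and every set $C$ of indices,
\[
\int_\R\Bigl|\sum_{j\in C}E_{j,k}(w)\Bigr|^2dw\ll|C|+JN^{-\frac13}|C|^{\frac53}.
\]
\end{claim}

We postpone the proof and first deduce the proposition. Let $B(t):=\{t\}-\frac12$. Claim \ref{claim:model} and Euler's summation formula give
\[
D(\varphi,I_j)=\int_{I_j}B(t)\,(F_{q_j}\circ w_j)'(t)\,dt+O(\eta N+1).
\]
The function $B$ is within $O(T^{-\frac12})$ of $-\sum_{0<|k|\leq T}\frac{e(kt)}{2\pi ik}$ in $L^2([0,1])$, and $(F_{q_j}\circ w_j)'\ll T^\gamma$. Replacing $B$ by this partial Fourier sum therefore costs $O(NT^{\gamma-\frac12})$. All these errors are $O(\eta N)$, so the substitution $w=w_j(t)$ yields
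\[
D(\varphi,I_j)=-\sum_{0<|k|\leq T}\frac1{2\pi ik}\int_{-4}^4F_{q_j}'(w)E_{j,k}(w)\,dw+O(\eta N).
\]
We sum this over the set $C_q:=\{j:q_j=q\}$, on which the model does not change. By Cauchy--Schwarz and Claim \ref{claim:orth},
\[
\Bigl|\sum_{j\in C_q}D(\varphi,I_j)\Bigr|\ll K\log T\left(|C_q|^{\frac12}+J^{\frac12}N^{-\frac16}|C_q|^{\frac56}\right)+\eta N|C_q|.
\]
The $M$ sets $C_q$ partition the $J$ indices, so $\sum_q|C_q|^s\leq M^{1-s}J^s$ for $0<s<1$ by H\"older's inequality. As $KJ=T^{1+\gamma}$, we arrive at
\[
|D(\varphi,(T,2T])|\ll T^{1+\gamma}\log T\left(\Bigl(\frac MJ\Bigr)^{\frac12}+\Bigl(\frac{MJ^3}T\Bigr)^{\frac16}\right)+\eta T.
\]
Finally, $M\ll\eta^{-2}\log T$, $J\sim T^{2\gamma}\eta^{-4}$ and $\eta^{20}=T^{12\gamma-1}$ imply
\[
\frac MJ\ll(\eta T^{-\gamma})^2\log T,\qquad\frac{MJ^3}T\ll(\eta T^{-\gamma})^6\log T.
\]
Hence $|D(\varphi,(T,2T])|\ll\eta T\log^2T$, which proves the proposition subject to Claim \ref{claim:orth}.
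\end{proof}

For Claim \ref{claim:orth} we use van der Corput's lemma \cite[Chapter VIII, Proposition 2]{stein}: if $P$ is real and smooth on an interval and $|P^{(\nu)}|\geq\rho>0$ there, with $P'$ monotone in the case $\nu=1$, then the integral of $e(P)$ over the interval is $O_\nu(\rho^{-1/\nu})$. The next lemma is the one place where $\gamma>0$ is essential.

\begin{lemma}\label{lem:schwarz}
Let $I\subset[T,2T]$ be an interval, let $m\in G$ and let $\psi\colon I\to[T,2T]$ satisfy $\psi(t)^\alpha=m[t^\alpha]$. If $|\psi(t)-t|\geq\Delta>0$ on $I$, then for all real $\lambda\neq0$,
\[
\left|\int_Ie\bigl(\lambda(\psi(t)-t)\bigr)\,dt\right|\ll T(|\lambda|\Delta)^{-\frac13}.
\]
\end{lemma}
\begin{proof}
Replacing $\psi(t)$, $\lambda$ and $\Delta$ by $\psi(Tt)/T$, $\lambda T$ and $\Delta/T$, and $m$ by a conjugate, we may assume $T=1$. Then $\Delta\leq1$.

The Schwarzian derivative $Sg:=g'''/g'-\frac32(g''/g')^2$ vanishes on M\"obius maps and obeys the chain rule $S(g_1\circ g_2)=(Sg_1\circ g_2)(g_2')^2+Sg_2$. For $g(t)=t^\alpha$ it equals $\frac{1-\alpha^2}{2t^2}$. Applying $S$ to both sides of $\psi(t)^\alpha=m[t^\alpha]$ therefore gives
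\begin{equation}\label{eq:schwarz}
\frac{\psi'''}{\psi'}-\frac32\left(\frac{\psi''}{\psi'}\right)^2=\frac{\alpha^2-1}2\cdot\frac{(t\psi'-\psi)(t\psi'+\psi)}{t^2\psi^2}.
\end{equation}
At a point where $|\psi'-1|\leq\Delta/4$, we have $\frac34\leq\psi'\leq\frac54$ and $|t\psi'-\psi|\geq\Delta/2$. There \eqref{eq:schwarz} forces $|\psi'''|+|\psi''|^2\gg\Delta$. Since $\Delta\leq1$, the phase $P(t):=\psi(t)-t$ thus satisfies
\begin{equation}\label{eq:type}
\max\bigl(|P'|,|P''|,|P'''|\bigr)\gg\Delta\quad\text{everywhere on }I.
\end{equation}

Logarithmic differentiation shows that $t\psi'/\psi$ is a rational function of $t^\alpha$ of degree at most two. By induction, $\psi^{(\nu)}=t^{-\nu}\psi\,R_\nu(t^\alpha)$ for $\nu\leq4$, with $R_\nu$ rational of bounded degree. So each of $P'',P''',P''''$ has $O(1)$ zeros or vanishes identically, and $I$ splits into $O(1)$ intervals on which $P',P'',P'''$ are all monotone. By \eqref{eq:type}, after $O(1)$ further cuts there is for each interval a single $\nu\in\{1,2,3\}$ with $|P^{(\nu)}|\gg\Delta$ throughout it. By van der Corput's lemma and the trivial bound, the interval contributes
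\[
\ll\min\left(1,(|\lambda|\Delta)^{-\frac1\nu}\right)\leq(|\lambda|\Delta)^{-\frac13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:orth}]
We expand the square. The pairs $i,j\in C$ with $|i-j|\leq1$ contribute $O(|C|)$. For $|i-j|\geq2$, let $I:=\tau_i(W_i\cap W_j)$, a possibly empty subinterval of $I_i$, and let $\psi:=\tau_j\circ w_i\colon I\to I_j$. Substituting $w=w_i(t)$ gives
\[
\int_\R E_{j,k}(w)\overline{E_{i,k}(w)}\,dw=\int_Ie\bigl(k(\psi(t)-t)\bigr)\,w_i'(t)\,dt.
\]
Here $\psi(t)^\alpha=(m_j^{-1}m_i)[t^\alpha]$ and $|\psi(t)-t|\geq\frac12N|i-j|$, so Lemma \ref{lem:schwarz} applies to every subinterval of $I$. The weight $w_i'$ has size and total variation $O(N^{-1})$. Integration by parts thus bounds the integral by
\[
\ll N^{-1}\,T\,(N|i-j|)^{-\frac13}=JN^{-\frac13}|i-j|^{-\frac13}.
\]
For each $i$ we have $\sum_{j\in C\setminus\{i\}}|i-j|^{-\frac13}\ll|C|^{\frac23}$, and summing over $i\in C$ gives the claim. The proofs of Proposition \ref{prop:compare} and Theorem \ref{thm:main} are now complete.
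\end{proof}

\end{document}
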